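\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Single-frame imaging with undetected photons beyond the mode number of the source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infrared (IR) images reveal chemical composition, and imaging with undetected photons (IUP) records them on a silicon camera. Existing wide-field instruments resolve about one pixel for each transverse mode of the photon-pair source. Here, we show theoretically that two $K$-mode sources with crossed mode patterns can return the transmission and phase of $K^2$ arbitrary pixels from one frame, with no moving parts, and that this number cannot be exceeded. We also find the optimal photon cost. For $M\ge K$ pixels and $N$ pairs shared equally between the sources, the mean squared error is $4M^3/(NK^2)$. No linear-optical photon-counting receiver improves on this worst-case value at low gain and small error, even adaptively. Two ordinary slab crystals at right angles come asymptotically within a factor of two of the limit. Their resolution along both axes is set by the width of the crystals rather than their thickness.
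\end{abstract}

\maketitle

\section{Introduction}

Molecular vibrations give materials and tissues characteristic infrared (IR) spectra, so an IR image is also a chemical map. Cameras for these wavelengths are costly and noisy, and they see the thermal glow of their surroundings. Up-conversion moves the image to the visible but needs IR illumination and a strong pump \cite{Zheng}. Ghost imaging dispenses with the IR camera but retains an IR detector \cite{Aspden}.

Imaging with undetected photons (IUP) needs neither an IR lamp nor an IR detector \cite{ZWM,Lemos}. Two coherently pumped sources emit pairs consisting of a visible signal and an IR idler. The first idler beam crosses the object and is overlapped with the second, and the object then appears in the interference of the signal beams. Pearce \emph{et al.} built portable instruments on this principle and obtained transmission and phase from three frames \cite{Pearce23}. One frame is now known to suffice, using quadrature detection \cite{Haase}, off-axis or synthetic carriers \cite{Pearce24,Leon24,Topfer}, or a polarisation camera \cite{Yoneda}.

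These advances shorten the acquisition without adding pixels. The pump width fixes the resolution \cite{Fuenzalida} and phase matching fixes the field of view, so the number of resolved elements is taken to be the number of transverse modes of the source \cite{Kviatkovsky}. Recent wide-field instruments reach about $70\times67$ \cite{Placke} and $8000$ \cite{Kornienko} elements. Scanning avoids the restriction \cite{Leon26} but gives up the single exposure. Quantum estimation theory has been applied to sensing and imaging with undetected photons \cite{Houde,Panda,Brambila}, but to our knowledge it has not established how many pixels given sources can deliver, or at what cost.

Classical aperture synthesis suggests that the mode number is not the true limit. The Mills cross correlates two perpendicular line antennas to form a pencil beam \cite{Mills}, and the number of image elements accessible to an array can grow as the square of its size \cite{Hoctor,Lardiere}. For direct imaging through a sparse aperture, the exposure grows as the inverse cube of the fill factor \cite{Fienup}. In nonlinear optics, a sequence of exposures with differently oriented elliptical pumps has been used to enlarge the aperture of an up-conversion imager \cite{Zheng}.

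Here, we bring the Mills cross to IUP and prove that it is optimal among all pair sources and photon-counting receivers. Sources with $K_1$ and $K_2$ modes can give $K_1K_2$ complex pixels in one frame. We obtain the photon cost with its exact constant, show how high gain changes it, and describe a nearly optimal design based on slab crystals.

\section{Methods}

The field of view consists of $M$ disjoint pixels of any shape, with projectors $\Pi_j$ on the transverse idler space. The object acts once, as
\begin{equation}
T_t=\sum_{j=1}^M t_j\Pi_j ,\qquad t_j\in\mathbb{C},\quad |t_j|\le1 .
\end{equation}
In a folded instrument such as that of Ref.~\cite{Pearce23}, $t_j$ is the round-trip amplitude. We assume no sparsity or smoothness, and we neglect thermal IR light. An estimate $\hat t$ is judged by its error per pixel,
\begin{equation}
R(t)=\frac1M\sum_j \mathbb{E}\,|\hat t_j-t_j|^2 ,
\end{equation}
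which includes both transmission and phase.

Unless stated otherwise we use the standard low-gain description \cite{Lahiri}. The signal light passes through any passive linear optics, and detector outcomes $y$ receive independent Poisson counts $n_y$. Representing losses by extra modes makes the idler optics before and after the object unitary. Let $\alpha_y$ be the unnormalised idler amplitude within the field of view when a pair from source 1 gives outcome $y$. Let $\beta_y$ be the corresponding amplitude for source 2, propagated backwards to the object. Transmitted idlers contribute $\|T_t\alpha_y+\beta_y\|^2$ to the mean count, and absorbed idlers contribute $\|\alpha_y\|^2-\|T_t\alpha_y\|^2$. Idlers outside the field and dark counts add some $\mu_y^0\ge0$ that is independent of $t$. The mean count is therefore
\begin{equation}
\mu_y=\|\alpha_y\|^2+\|\beta_y\|^2+2\re\langle\beta_y,T_t\alpha_y\rangle+\mu^0_y .
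\label{eq:mu}
\end{equation}
An unresolved variable, such as frequency, makes $\mu_y$ a sum of such expressions. Treating the terms as separate outcomes can only add information, so our lower bounds cover that case.

Let $A$ and $B$ be the transverse coherence matrices of the two idler beams within the field, summed over the acquisition. The measurement operators for a signal photon sum to at most the identity, so
\begin{equation}
\sum_y\alpha_y\alpha_y^\dagger\le A,\qquad \sum_y\beta_y\beta_y^\dagger\le B .
\label{eq:complete}
\end{equation}
The sums run over all frames. The receiver may be adjusted according to earlier counts, in which case Eq.~\eqref{eq:complete} holds for every history. Phase stepping, holographic carriers and mode sorting are all included, in both folded and two-crystal geometries.

The pair numbers are $N_1=\Tr A$, which is the IR dose, and $N_2=\Tr B$. We write
\begin{equation}
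N_h=\frac{N_1N_2}{N_1+N_2} .
\end{equation}
The mode numbers $K_1$ and $K_2$ are the ranks of $A$ and $B$, and $P_1$ and $P_2$ project onto their supports. A real crystal also emits into a tail of weak modes, so we define the effective mode numbers
\begin{equation}
\kappa_1=\frac{(\Tr A^{1/3})^{3/2}}{\sqrt{N_1}},\qquad
\kappa_2=\frac{(\Tr B^{1/3})^{3/2}}{\sqrt{N_2}} .
\end{equation}
These are exponentials of R\'enyi entropies of order $1/3$. Thus $\kappa_1$ lies between the Schmidt number $N_1^2/\Tr A^2$ and the rank $K_1$, and all three agree when the modes are equally bright.

Conventional instruments match the modes of the two sources, whereas our design crosses them. Divide the field into blocks of $r_1$ rows and $r_2$ columns of equal pixels. For each row of each block, let $u_m$ be the normalised mode that is uniform on that row. Define $v_n$ likewise for the columns. There are $K_1=M/r_2$ row modes and $K_2=M/r_1$ column modes. The sources emit the signal--idler amplitudes
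\begin{equation}
\sqrt{\frac{N_1}{K_1}}\sum_m u_m\otimes u_m ,\qquad
\sqrt{\frac{N_2}{K_2}}\sum_n v_n\otimes v_n .
\label{eq:strips}
\end{equation}
Any source with this number of equally bright Schmidt modes takes this form after fixed lossless mode conversion.

The two signal beams meet at a balanced beam splitter, and both outputs are imaged on the camera. A fixed plate in the first signal beam delays half of each pixel by a quarter wave, as in parallel phase-shifting holography \cite{Awatsuji,Topfer}. Two halves and two outputs give each object pixel four simultaneous readings, with relative phases $l\pi/2$ for $l=0,\dots,3$.

\section{Results}

\emph{Single-frame reconstruction.} A row and a column of the same block share exactly one pixel. If this is pixel $j$, then
\begin{equation}
\langle v_n,T_tu_m\rangle=\mathcal V t_j,\qquad
\mathcal V=\frac1{\sqrt{r_1r_2}}=\frac{\sqrt{K_1K_2}}{M}.
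\label{eq:V}
\end{equation}
Reading $l$ of pixel $j$ has $\alpha=i^l\sqrt{N_1/4M}\,u_m$ and $\beta=\sqrt{N_2/4M}\,v_n$, up to a common phase. By Eq.~\eqref{eq:mu},
\begin{equation}
\mu_{jl}=\frac{N_1+N_2+2\mathcal V\sqrt{N_1N_2}\,\re(i^lt_j)}{4M}.
\end{equation}
The pixel-wise Fourier sum
\begin{equation}
\hat t_j=\frac{M}{\mathcal V\sqrt{N_1N_2}}\sum_{l=0}^3 i^{-l}n_{jl}
\end{equation}
is therefore unbiased and free of cross-talk. The sum over $l$ has variance $\sum_l\mu_{jl}=(N_1+N_2)/M$. Hence, for every object and every exposure,
\begin{equation}
R=\frac{M}{\mathcal V^2N_h}=\frac{M^3}{N_hK_1K_2}.
\label{eq:achieve}
\end{equation}
Matched sources are the case $r_1=r_2=1$. At the other extreme, a single block gives $M=K_1K_2$.

Divisibility affects only the constant. Given $K$ modes per source and any $K\le M\le K^2$, take $\lfloor K/r\rfloor$ square blocks of side $r=\min(K,\lceil 2M/K\rceil)\le3M/K$. They contain between $M$ and $3M$ positions. Assigning the pixels to positions and blocking the rest gives $R\le27M^3/(N_hK^2)$.

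\emph{Largest number of pixels.} No receiver can determine more than $K_1K_2$ pixels, at any gain. Within the field, only the modes in $P_1$ are illuminated and only those in $P_2$ couple to source 2. The signal state therefore depends on the object only through the $K_2\times K_1$ matrix $P_2T_tP_1$, which is linear in $t$. If $M>K_1K_2$, this linear map has a kernel, and distinct objects give identical signal states.

\emph{Smallest error.} We next show that Eq.~\eqref{eq:achieve} is optimal. For any sources and receiver obeying Eqs.~\eqref{eq:mu} and \eqref{eq:complete}, define
\begin{equation}
R_*=\max\left\{\frac{M}{N_h},\ \frac{M^3}{N_hK_1K_2},\ \frac{2M^3}{\sqrt{N_1N_2}\,\kappa_1\kappa_2}\right\},
\label{eq:Rstar}
\end{equation}
where an entry with an infinite denominator is zero. Then every unbiased estimator has $R(0)\ge R_*$. Moreover, every estimator, biased or not, obeys
\begin{equation}
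\sup_{|t_j|\le\tau}R(t)\ge
\left[\frac{1}{[(1-\tau)R_*]^{1/3}}+\Big(\frac{6}{\tau^2}\Big)^{1/3}\right]^{-3}
\label{eq:minimax}
\end{equation}
for all $0<\tau<1$. For small $R_*$, the choice $\tau=R_*^{1/5}$ makes the right side $R_*[1-O(R_*^{1/5})]$, with an absolute implied constant.

The proof has three steps. The first reduces the error to a determinant. Define $g_y\in\mathbb C^M$ by $(g_y)_j=\langle\alpha_y,\Pi_j\beta_y\rangle$, so that $\langle\beta_y,T_t\alpha_y\rangle=g_y^\dagger t$. The derivative of the log-likelihood with respect to $\bar t$ is $S=\sum_y(n_y/\mu_y-1)g_y$. Each term has zero mean given the earlier counts, so
\begin{equation}
J=\mathbb E\,SS^\dagger=\mathbb E\sum_y\frac{g_yg_y^\dagger}{\mu_y}.
\end{equation}
For an unbiased estimator, $\mathbb E(\hat t-t)S^\dagger$ is the identity. The Cauchy--Schwarz inequality then gives $\mathbb E(\hat t-t)(\hat t-t)^\dagger\ge J^{-1}$.

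For a general estimator we use the van Trees argument \cite{GillLevit}. Draw the $t_j$ independently from the disc $|t_j|\le\tau$ with density $f\propto(\tau^2-|t_j|^2)^2$, and add $\partial\ln f(t_j)/\partial\bar t_j$ to $S_j$. Since $f$ vanishes on the boundary, integration by parts shows that $\mathbb E(\hat t-t)S^\dagger$ is again the identity. Now $\mathbb E\,SS^\dagger=J+\Lambda$, where $J$ is averaged over $t$ and
\begin{equation}
\Lambda=\frac14\int\frac{|\nabla f|^2}{f}=\frac6{\tau^2}.
\end{equation}
We treat both cases together by setting $\tau=\Lambda=0$ in the unbiased case. By the arithmetic--geometric mean (AM--GM) inequality, the averaged error obeys
\begin{equation}
\overline R\ge\frac1M\Tr(J+\Lambda)^{-1}\ge\det(J+\Lambda)^{-1/M}.
\label{eq:det}
\end{equation}

The second step bounds this determinant, using a weighted trace inequality in the spirit of Gill and Massar \cite{GillMassar}. Let $(X,Y)$ be either $(P_1,P_2)$ or $(A^{1/3},B^{1/3})$, with finite traces. Define a positive semidefinite $M\times M$ matrix $G$, independent of the receiver, through the Hilbert--Schmidt norm:
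\begin{equation}
z^\dagger Gz=\|Y^{1/2}T_zX^{1/2}\|_{\rm HS}^2 .
\end{equation}
Its diagonal entries obey
\[
G_{jj}=\Tr(\Pi_jX\Pi_jY)\le\Tr(\Pi_jX)\Tr(\Pi_jY).
\]
Cauchy--Schwarz then gives $M^{-1}\sum_j\sqrt{G_{jj}}\le\sqrt\gamma$, where $\gamma=\Tr X\,\Tr Y/M^2$. For $G_\epsilon=G+\epsilon$ with $\epsilon>0$, Hadamard's inequality and AM--GM yield
\begin{equation}
(\det G_\epsilon)^{1/M}\le\Big(\frac1M\sum_j\sqrt{G_{jj}+\epsilon}\Big)^2\le(\sqrt\gamma+\sqrt\epsilon)^2 .
\label{eq:had}
\end{equation}

Put $\alpha_y'=X^{-1/2}\alpha_y$ and $\beta_y'=Y^{-1/2}\beta_y$, with inverses taken on the supports. These vectors exist by Eq.~\eqref{eq:complete}. For every $z$,
\[
|g_y^\dagger z|^2=|\langle\beta_y',Y^{1/2}T_zX^{1/2}\alpha_y'\rangle|^2
\le\|\alpha_y'\|^2\|\beta_y'\|^2z^\dagger G_\epsilon z .
\]
Taking $z=G_\epsilon^{-1}g_y$ gives $g_y^\dagger G_\epsilon^{-1}g_y\le\|\alpha_y'\|^2\|\beta_y'\|^2$. Thus $\Tr G_\epsilon^{-1}J\le c$ whenever
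\begin{equation}
\sum_y\frac{\|\alpha_y'\|^2\|\beta_y'\|^2}{\mu_y}\le c
\label{eq:c}
\end{equation}
for every history and all $|t_j|\le\tau$. Applying AM--GM to the eigenvalues of $G_\epsilon^{-1/2}(J+\Lambda)G_\epsilon^{-1/2}$ and using Eq.~\eqref{eq:had},
\[
\det(J+\Lambda)^{1/M}\le(\sqrt\gamma+\sqrt\epsilon)^2\Big(\frac cM+\frac\Lambda\epsilon\Big).
\]
Let $F=\gamma c/M$ and choose $\epsilon=\gamma(\Lambda/F)^{2/3}$, or let $\epsilon\to0$ if $\Lambda=0$. This gives
\begin{equation}
\det(J+\Lambda)^{1/M}\le(F^{1/3}+\Lambda^{1/3})^3 .
\label{eq:F}
\end{equation}

The third step evaluates $c$. Since $\|T_t\|\le\tau$,
\begin{equation}
\mu_y\ge(1-\tau)(\|\alpha_y\|^2+\|\beta_y\|^2).
\label{eq:floor}
\end{equation}
For $(X,Y)=(P_1,P_2)$ the primes can be dropped. We use $xx'/(x+x')\le p^2x+(1-p)^2x'$, with $x=\|\alpha_y\|^2$, $x'=\|\beta_y\|^2$ and $p=N_2/(N_1+N_2)$. Summing over $y$ shows that $c=N_h/(1-\tau)$ satisfies Eq.~\eqref{eq:c}. Hence
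\begin{equation}
F=\frac{N_hK_1K_2}{(1-\tau)M^3}.
\end{equation}

For $(X,Y)=(A^{1/3},B^{1/3})$, Cauchy--Schwarz gives $\|\alpha_y'\|^2\le\|\alpha_y\|\,\|A^{-1/3}\alpha_y\|$, and likewise for $\beta_y$. By Eq.~\eqref{eq:floor}, $\mu_y\ge2(1-\tau)\|\alpha_y\|\|\beta_y\|$. The sum in Eq.~\eqref{eq:c} is therefore at most
\[
\sum_y\frac{\|A^{-1/3}\alpha_y\|\,\|B^{-1/3}\beta_y\|}{2(1-\tau)}
\le\frac{\sqrt{\Tr A^{1/3}\,\Tr B^{1/3}}}{2(1-\tau)},
\]
because Eq.~\eqref{eq:complete} implies $\sum_y\|A^{-1/3}\alpha_y\|^2\le\Tr A^{1/3}$, and likewise for $B$. Hence
\begin{equation}
F=\frac{\sqrt{N_1N_2}\,\kappa_1\kappa_2}{2(1-\tau)M^3}.
\end{equation}

Finally, $\|g_y\|^2\le\|\alpha_y\|^2\|\beta_y\|^2$, so the first evaluation of $c$ also gives $\Tr J\le N_h/(1-\tau)$. By AM--GM, Eq.~\eqref{eq:F} then holds with $F=N_h/[(1-\tau)M]$ as well. The smallest of the three values of $F$ is $1/[(1-\tau)R_*]$. Inserting it into Eqs.~\eqref{eq:F} and \eqref{eq:det} completes the proof.

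Resolving $M=rK$ pixels with $K$ modes per source thus costs $r^2$ times as many photons per pixel as matched imaging. No number of frames, phase steps or adaptive mode measurements lowers this worst-case cost.

\emph{High gain.} One factor of $r$ can be recovered outside the low-gain model. For any fixed state of source 1 with dose $N_1$, and any quantum measurement, unbiased estimators obey
\begin{equation}
R(0)\ge\frac{M^2}{N_1K_2}.
\label{eq:ultimate}
\end{equation}
Crossed sources approach this value for every object, still without IR detection.

For the bound we use the right-derivative argument of Yuen and Lax \cite{YuenLax}. Let $\hat a_m$ and $\hat b_n$ annihilate photons in bases of $P_1$ before the object and of $P_2$ after it. Put $D_j=\sum(P_2\Pi_jP_1)_{nm}\hat b_n^\dagger\hat a_m$, where the sum includes temporal modes. To first order in $t$, the object applies $\exp\sum_j(t_jD_j-\bar t_jD_j^\dagger)$ to a state $\varrho$ in which the $\hat b_n$ are empty. Since $\varrho D_j=0$, the derivative of the state with respect to $t_j$ at $t=0$ is $D_j\varrho$. For a measurement $E(d\hat t)$, unbiasedness gives $1=\int\hat t_j\Tr[E(d\hat t)D_j\varrho]$. Cauchy--Schwarz then gives $1\le\mathbb E|\hat t_j|^2\,\Tr(D_j\varrho D_j^\dagger)$, where
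\[
\Tr(D_j\varrho D_j^\dagger)=\Tr(P_2\Pi_jA\Pi_j)\le\Tr(\Pi_jA)\Tr(\Pi_jP_2).
\]
The last two factors sum over $j$ to $N_1$ and $K_2$, respectively, so AM--GM gives Eq.~\eqref{eq:ultimate}.

To approach the bound, let the mode pairs in Eq.~\eqref{eq:strips} be two-mode squeezers with spontaneous occupations $\bar n_1$ and $\bar n_2$. With $L$ temporal modes, $N_1=LK_1\bar n_1$. The output signal of column $n$ is $\sqrt{1+\bar n_2}\,\hat c_n+\sqrt{\bar n_2}\,\hat b_n^\dagger$, with $\hat c_n$ in vacuum. Heterodyning the row and column signals gives jointly circular Gaussian outcomes $\xi_m$ and $\eta_n$. For a row and column that cross at pixel $j$, Eq.~\eqref{eq:V} gives
\begin{gather*}
\mathbb E|\xi_m|^2=1+\bar n_1,\qquad
\mathbb E|\eta_n|^2\le1+\bar n_2(1+\bar n_1),\\
\mathbb E\,\xi_m\eta_n^*=\sqrt{\bar n_1(1+\bar n_1)\bar n_2}\;\mathcal Vt_j .
\end{gather*}
The variance of $\xi_m\eta_n^*$ is $\mathbb E|\xi_m|^2\,\mathbb E|\eta_n|^2$. Its rescaled average over the temporal modes is an unbiased estimate of $t_j$, with
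\begin{equation}
R\le\Big(1+\bar n_1+\frac1{\bar n_2}\Big)\frac{M^2}{N_1K_2}.
\end{equation}
This tends to Eq.~\eqref{eq:ultimate} for a weak first source and a strong second source.

\section{Further Development: Crossed Slabs}

The modes in Eq.~\eqref{eq:strips} need mode converters, but at low gain ordinary crystals do almost as well. Poled crystals are usually thin, wide slabs. Take two of them, turn the second by $90^\circ$ about the beam axis, and fill each aperture with pump light. Half-wave plates match the polarisations without rotating the beam profiles. The idler is relayed from one crystal to the other, with the object in the intermediate Fourier plane. The two signal beams are placed side by side, a distance $\rho_0$ apart, and one lens overlaps them on the camera.

We use the thin-crystal model that underlies the usual resolution formula \cite{Fuenzalida}, with an ideal camera of unlimited extent and sampling. The pair amplitudes are $\sqrt{\nu_i}\,\tilde E_i(q+k)$. Here $q$ and $k$ are the transverse signal and idler wavevectors, $\tilde E_i$ is the unitary Fourier transform of the normalised pump profile $E_i(\rho)$, and $\nu_i$ is the number of pairs per unit area of the $k$ plane. We label object points by $k$ and camera points by $x=-q$. By Eq.~\eqref{eq:mu}, the count density is
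\begin{equation}
\mu(x)=\nu_1+\nu_2+2\sqrt{\nu_1\nu_2}\,\re\big[e^{i\rho_0x_1}C(x)\big],
\end{equation}
where $C(x)=\int\tilde E_1(k-x)\tilde E_2^*(k-x)\,t(k)\,d^2k$. By Parseval's theorem, a component $e^{id\cdot k}$ of the object is transferred to $C$ with the factor
\begin{equation}
H(d)=\int E_1(\rho+d)E_2^*(\rho)\,d^2\rho .
\end{equation}
The carrier is applied to the signal alone, so it does not enter $H$.

Let the pumps be uniform on rectangles of size $a\times b$ and $b\times a$, with $b>a$. The rectangles overlap in an $a\times a$ square over a wide range of displacements, so
\begin{equation}
H(d)=a/b\quad\text{for}\quad|d_1|,|d_2|\le(b-a)/2 .
\label{eq:flat}
\end{equation}
Also, $H$ vanishes when either $|d_1|$ or $|d_2|$ exceeds $(a+b)/2$. For two parallel slabs, by contrast, $H$ vanishes whenever $|d_1|\ge a$, however large $b$ is.

Take a square field of $M$ pixels of side $\Delta=2\pi/(b-a)$, so that $N_i=\nu_iM\Delta^2$. Define
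\begin{equation}
\omega(x_1)=\frac1{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}\frac{\zeta\Delta/2}{\sin(\zeta\Delta/2)}\,e^{i\zeta x_1}\,d\zeta ,
\end{equation}
and let $\omega_j(x)$ be $\omega(x_1)\omega(x_2)$ translated to the centre of pixel $j$. Parseval's theorem shows that the integral of $\omega_j$ over pixel $j'$ is $\delta_{jj'}$. Together with $\int_0^{\pi/2}(u/\sin u)^2du=\pi\ln2$, it also gives $\int\omega_j^2\,d^2x=(2\ln2/\Delta)^2$. From the counts $dn(x)$ of one frame, form
\begin{equation}
\hat t_j=\frac{b/a}{\sqrt{\nu_1\nu_2}}\int\omega_je^{-i\rho_0x_1}\big[dn-(\nu_1+\nu_2)\,d^2x\big].
\end{equation}

Choose $\rho_0=3b/2$. The spectrum of $\omega_j$ lies in the flat band of Eq.~\eqref{eq:flat} and is disjoint from that of the twin term $e^{-2i\rho_0x_1}C^*$. Hence $\mathbb E\,\hat t_j=t_j$. The variance of the integral is $\int\omega_j^2\mu\,d^2x$. The fringes do not contribute to it, because $\omega_j^2$ has frequencies $|d_1|\le b-a$ and the fringes have $|d_1|\ge b-a/2$. For every object, therefore,
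\begin{equation}
R=(2\ln2)^2\,\frac{b^2}{a^2}\,\frac M{N_h}.
\label{eq:slab}
\end{equation}

To compare this with the limit we count modes. The kernel of $A$ is $\nu_1\int|E_1|^2e^{-i(k-k')\cdot\rho}d^2\rho$, restricted to the field. Up to a constant, it is a product of two sinc-kernel (prolate) operators. Their eigenvalues lie in $(0,1)$, and their traces are $s_a=a\sqrt M/(b-a)$ and $s_b=b\sqrt M/(b-a)$. The same holds for $B$.

For a prolate operator of trace $s$ and $0<\epsilon<1/2$, at most $C_0\ln(s+2)\ln(1/\epsilon)$ eigenvalues lie in $(\epsilon,1-\epsilon)$, where $C_0$ is an absolute constant \cite{Karnik}. Since $\lambda^{1/3}-\lambda\le\min(\lambda,1-\lambda)^{1/3}$,
\[
\sum\lambda^{1/3}-s\le\frac{C_0}3\ln(s+2)\int_0^{1/2}\epsilon^{-2/3}\ln\frac1\epsilon\,d\epsilon ,
\]
and the integral is finite. As $s_a\to\infty$, it follows that $\kappa_1=\kappa_2=K[1+O(s_a^{-1}\ln s_a)]$, where $K=s_as_b$. The number of pixels per mode is
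\begin{equation}
\frac MK=\frac{(b-a)^2}{ab},
\end{equation}
which grows without bound with the aspect ratio. For $N_1=N_2$, Eqs.~\eqref{eq:slab} and \eqref{eq:Rstar} give
\begin{equation}
\frac R{R_*}\le\frac{(2\ln2)^2}{(1-a/b)^4}\big[1+O(s_a^{-1}\ln s_a)\big].
\end{equation}
The right side tends to $(2\ln2)^2\approx1.92$ for wide slabs and large $s_a$.

For example, $b=10a$ turns $10^4$ modes into $8.1\times10^4$ independent complex pixels, with a fringe visibility of $0.1$. An rms error of $0.1$ then takes $N_1+N_2\approx6\times10^9$ pairs. The flat band of Eq.~\eqref{eq:flat} has twice the area of the entire passband of the same slabs set parallel, and twenty times that of two $a\times a$ sources.

The gain in resolution does not depend on thin crystals or flat pumps. For any crystal length, the paraxial pair amplitudes are proportional to $\tilde E_i(q+k)\Phi_i(q,k)$, where $\Phi_i$ describes phase matching. Take Gaussian pumps with waists $(w,W)$ and $(W,w)$, and put $\bar w^2=(w^2+W^2)/2$. Then
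\begin{equation}
\tilde E_1\tilde E_2^*=\frac{wW}{2\pi}e^{-\bar w^2|q+k|^2/2}=\frac{wW}{\bar w^2}\,|\tilde E_{\bar w}|^2 ,
\end{equation}
where $E_{\bar w}$ is a round pump of waist $\bar w$. If $\Phi_1=\Phi_2$, the fringe term is exactly that of a conventional instrument with this larger pump, multiplied by $wW/\bar w^2$. Crystal anisotropy only replaces $|\Phi_1|^2$ by $\Phi_1\Phi_2^*$.

For an idler wavelength $\lambda_u$ and focal length $f_u$, the resolution $f_u\lambda_u/(\sqrt2\pi w)$ of Refs.~\cite{Pearce23,Fuenzalida} thus becomes
\begin{equation}
\Delta x=\frac{f_u\lambda_u}{\pi\sqrt{w^2+W^2}}
\end{equation}
in every direction, although only $w$ has to fit within the crystal thickness. With $W=7w$ the image is five times sharper, at a visibility of $0.28$. Detail with $|d|=5w$ along the thin axis has a transfer factor of $0.17$, compared with $4\times10^{-6}$ for uncrossed pumps.

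\section{Discussion}

In summary, the pixel capacity of a two-source IUP instrument is the product of its two mode numbers. Crossed sources reach this capacity in a single frame, with a linear reconstruction and no assumptions about the pixel values. Their error, $M^3/(N_hK_1K_2)$, is the best worst-case value available to low-gain photon counting. This holds exactly for unbiased estimators and asymptotically for all others.

The results are theoretical, and the extra pixels are paid for in photons. The design also needs two separately routed signal beams, and the fixed phases and visibility must be calibrated. The lower bounds concern the worst case, so prior knowledge that a sample is nearly transparent may allow smaller errors. If the sample can be moved, or different wavelengths can be sent to different parts of it, more modes reach the field and Eq.~\eqref{eq:Rstar} applies with those larger mode numbers. Crossing is most useful when the whole field is wanted at once and in one spectral band.

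A first test would require two slab crystals, cylindrical pump lenses and wave plates. The benefit should be greatest at long IR wavelengths, where a crystal of given size supports the fewest modes.

\end{document}
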